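\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\Heis}{\mathcal{H}eis}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\kk}{\Bbbk}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\OO}{\mathbb{O}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[The quantum Heisenberg basis theorem]
{A short proof of the basis theorem for the quantum Heisenberg category}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{2020 {\it Mathematics Subject Classification}: 17B10, 18M30, 20C08.}

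\begin{abstract}
Brundan, Savage and Webster proved that the morphism spaces of the quantum
Heisenberg category $\Heis_k(z,t)$ are free over $\Sym\otimes\Sym$, with bases of
dotted reduced diagrams. We prove this directly from the defining presentation, for
every central charge and every ground ring. The second adjunction and the bubble
slides, which are needed for spanning, come from one identity in the affine Hecke
algebra on two strings. Linear independence is read off from one matrix entry in an
action on paths given by Young's seminormal form. Neither cyclotomic Hecke algebras
nor the categorical comultiplication are used.
\end{abstract}

\maketitle

\section{Introduction}

Let $\kk$ be a commutative ring and let $z,t$ be units in $\kk$. For each integer
$k$, Brundan, Savage and Webster \cite{BSW1} defined the {\em quantum Heisenberg
category} $\Heis_k(z,t)$ of central charge $k$, and they found bases for all of its
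morphism spaces. The purpose of this paper is to give a short and complete proof of
their basis theorem.

The construction starts from the strict $\kk$-linear monoidal category $\cD$ generated
by objects $E={\uparrow}$ and $F={\downarrow}$, an invertible {\em dot} $x:E\to E$, a
{\em crossing} $\tau:EE\to EE$, a {\em cup} $c:\one\to FE$ and a {\em cap}
$d:EF\to\one$, with relations
\begin{gather}
\tau(Ex)\tau=xE,\qquad \tau^2=z\tau+1,\qquad
(\tau E)(E\tau)(\tau E)=(E\tau)(\tau E)(E\tau),\label{hecke}\\
(dE)(Ec)=1_E,\qquad (Fd)(cF)=1_F.\label{zigzag}
\end{gather}
Here and below, $XY$ means $X\otimes Y$ for objects $X$ and $Y$, the symbol $XfY$
means $1_X\otimes f\otimes 1_Y$, and juxtaposition of morphisms means composition.
One obtains $\Heis_k(z,t)$ from $\cD$ by inverting one matrix of morphisms and
prescribing the value of one bubble. The basis theorem says that each morphism space
is free over a polynomial algebra of bubbles. A basis is obtained by choosing one
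diagram with the least possible number of crossings for each matching of the boundary
points, then putting an arbitrary integer power of the dot on each string. The full
statement is Theorem~\ref{main}.

For the degenerate Heisenberg categories, such theorems were proved in
\cite{K,MS,BCNR} using actions on representations of symmetric groups, degenerate
cyclotomic Hecke algebras and $\mathfrak{gl}_n$. A quantum version with $k=-1$ and
non-invertible dot was treated similarly in \cite{LS}. The proof for general $k$ in
\cite{BSW1} follows a method developed in \cite{W,BSW2}. It first constructs actions
on modules over cyclotomic Hecke algebras, using their basis and Mackey theorems. It
then tensors two such actions together by means of a {\em categorical
comultiplication}, a functor to a localized product of two Heisenberg categories whose
existence requires a long diagrammatic verification. This settles linear independence
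in $\End(E^n)$, and a further induction handles other objects. The proofs of the
diagrammatic lemmas, including those needed for spanning, were supplied in
\cite{BSW4}, where the same method is applied in a more general setting. We know of no
other proof for general $k$. Rewriting methods have recently produced bases for some
related diagram categories \cite{BS,GLM}.

Our proof differs in both halves. For spanning, we expand $\tau g(xE)\tau^{-1}$ for a
certain polynomial $g$, cap off one string, and compose the result with the entries of
the inverse matrix. Together with a reflection symmetry, this one calculation
(Lemma~\ref{key}) gives the pivotal structure and all of the bubble slides. For linear
independence, we let $\Heis_k(z,t)$ act on paths in a graph whose vertices carry
rational functions of degree $k$ (section~\ref{spaths}). The matrix to be inverted is
of Cauchy type, and the bubbles are computed by partial fractions. Giving distinct
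labels to the strings of a diagram then isolates its coefficient in any linear
relation, whatever its source and target.

Several ingredients are borrowed. The relations in section~\ref{srel} are known from
\cite{BSW1,BSW4}; only their derivation is shortened. Testing relations against the
inverted matrix is Brundan's technique \cite{B1,B2}, the symmetry $\Omega$ is from
\cite{BSW1}, and symmetries like our $\Sigma$ appear in \cite{La}. The lens argument in
section~\ref{sspan} goes back to Steinitz; cf.\ \cite{CIM}. Crossings act on paths by
the seminormal form of Young, Hoefsmit \cite{H} and Ariki and Koike \cite{AK}, and our
rational functions are multiplicative analogs of those defining Kerov's transition
measures \cite{Ke}. The closest precedents for this action concern Khovanov's
category: Kvinge, Licata and Mitchell \cite{KLM} identified its bubbles with moments of
Kerov's measures, and Koshida \cite{Ko} recovered its relations from a planar algebra on
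the Young graph. That bubbles act by expansions of a rational function is central to
\cite{BSW3}, and separating them by making this function generic is an idea of
\cite{BSW1,BSW2}.

From \cite{BSW1} we use only definitions. The two outside results that we quote are the
isotopy invariance of string diagrams in a pivotal category and the polynomial
representation of the affine Hecke algebra. Each is stated where it is needed.

\section{The presentation}\label{sdef}

Let $y\in\End(F)$ and $\tau^*\in\End(FF)$ be the {\em right mates} of $x$ and $\tau$,
that is, their rotations through $180^\circ$ formed using $c$ and $d$. On the objects
$EF$ and $FE$, we write simply $x$ and $y$ for the dots on the factors $E$ and $F$.
On $EE$, we write $x_1:=Ex$ and $x_2:=xE$. For $a\in\Z$, put
\[
c_a:=x^ac=y^ac,\qquad d_a:=dx^a=dy^a.
\]
The rotation of $\tau$ through a right angle is
$\sigma:=(FEd)(F\tau F)(cEF):EF\to FE$. The same rotation takes $\tau^{-1}=\tau-z$ to
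$\sigma-zcd$. Rotating the identities $\tau x_1=x_2\tau^{-1}$ and
$x_1\tau=\tau^{-1}x_2$, the definition of $\sigma$, and the braid relation gives
\begin{gather}
x\sigma=\sigma x+zc_1d,\qquad y\sigma=\sigma y+zc_1d,\label{dots}\\
(dE)(E\sigma)=(Ed)(\tau F),\qquad (\sigma E)(Ec)=(F\tau)(cE),\label{fork}\\
(F\tau)(\sigma E)(E\sigma)=(\sigma E)(E\sigma)(\tau F).\label{braid}
\end{gather}

\begin{definition}[{\cite[Definition 2.2]{BSW1}}]\label{def}
Suppose that $k\geq0$. Adjoin to $\cD$ the entries of a two-sided inverse
$(\sigma',\kappa_0,\dots,\kappa_{k-1})$ of the column
\[
\rho:=(\sigma,d_0,\dots,d_{k-1})^{T}:EF\to FE\oplus\one^{\oplus k}.
\]
Explicitly, for $0\leq a,b<k$,
\begin{equation}\label{inv}
\sigma\sigma'=1,\quad d_a\sigma'=0,\quad \sigma\kappa_b=0,\quad
d_a\kappa_b=\delta_{a,b},\quad \sigma'\sigma=1-\sum_{j=0}^{k-1}\kappa_jd_j.
\end{equation}
The leftward cap is $d':=td_k\sigma'$. The leftward cup is
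$c':=-t^{-1}z^{-1}x^{-1}\kappa_{k-1}$ if $k>0$, and $c':=t\sigma'c$ if $k=0$. The
category $\Heis_k(z,t)$ is obtained by imposing the further relation
\begin{equation}\label{norm}
dc'=(t-\delta_{k,0}t^{-1})z^{-1}.
\end{equation}

If $k<0$, adjoin instead a two-sided inverse $(\sigma',\eta_0,\dots,\eta_{-k-1})^T$ of
the row $(\sigma,c_0,\dots,c_{-k-1})$, put $c':=t^{-1}\sigma'c_{-k}$ and
$d':=-t^{-1}z^{-1}\eta_0$, and impose $d'c_{-k}=tz^{-1}$.

The morphism $\sigma'$ is drawn as the negative leftward crossing if $k\geq0$ and as
the positive one if $k<0$. The other leftward crossing is defined so that the positive
one minus the negative one is $zc'd'$.
\end{definition}

Let $Z:=\End(\one)$, a commutative algebra. For $k\geq0$, we set
\[
\ell:=d_k\sigma'=t^{-1}d',\qquad \omega_a:=z\ell c_a\in Z\quad(a\in\Z),\qquad
g_a:=-d_k\kappa_a\in Z\quad(0\leq a<k).
\]
Also let $g_k:=1$, $g_a:=0$ for $a>k$, and $g(w):=\sum_{a=0}^k g_aw^a$. Let $\Sym$ be
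the $\kk$-algebra of symmetric functions. It is freely generated by the elementary
symmetric functions $e_n$, and also by the complete ones $h_n$ $(n\geq1)$. Define an
algebra homomorphism $\beta:\Sym\otimes\Sym\to Z$ by
\begin{equation}\label{beta}
\beta(e_n\otimes1):=\begin{cases}g_{k-n}&\text{if $n\leq k$,}\\
\omega_{n-k}&\text{if $n>k$,}\end{cases}
\qquad\quad
\beta(1\otimes e_n):=t^2(g_n-\omega_{-n}).
\end{equation}
For $k<0$, define $\beta$ in the same way with $(k,t,e_n)$ replaced by
$(-k,t^{-1},(-1)^nh_n)$, using
\begin{equation}\label{negbub}
\omega_a:=-tz\,d_ac'\quad(a\in\Z),\qquad
g_a:=-(\eta_a+\delta_{a,0}\,z\,d\sigma')c_{-k}\quad(0\leq a<-k).
\end{equation}
This is the homomorphism $\beta$ of \cite[\S3]{BSW1}, with the definitions of the
$(\pm)$-bubbles written out. Its values are listed there both on the $e_n$ and on the
$h_n$, and either list determines it.

\section{Pivotal structure and bubble slides}\label{srel}

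In sections~\ref{srel}--\ref{spaths} we assume that $k\geq0$. Elements of $Z$ used as
coefficients are always placed on the {\em left} of a diagram. For example,
$g(x)=\sum_a g_a\otimes x^a$. Such coefficients commute with composition.

Define $G_a(w)\in Z[w^{\pm1}]$ for $a\in\Z$ by $G_0=g$ and $G_a=wG_{a-1}+\omega_a$.
Thus,
\begin{equation}\label{G}
G_a(w)=\begin{cases}
w^ag(w)+\sum_{0<j\leq a}\omega_jw^{a-j}&\text{if $a\geq0$,}\\
w^ag(w)-\sum_{a<j\leq 0}\omega_jw^{a-j}&\text{if $a<0$.}
\end{cases}
\end{equation}

\begin{lemma}\label{curl}
Even before \eqref{norm} is imposed, we have $\ell x^a\sigma=dG_a(x)$ for all
$a\in\Z$, and $\ell x=\ell y$. The relation \eqref{norm} is equivalent to
\begin{equation}\label{norm2}
g_0-\omega_0=t^{-2}.
\end{equation}
\end{lemma}

\begin{proof}
Composing $d_k$ with the last relation in \eqref{inv} gives $\ell\sigma=dg(x)$. By
\eqref{dots}, $\ell x^a\sigma=\ell x^{a-1}\sigma x+\omega_ad$. As $x$ is invertible,
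the first formula follows by induction in both directions. Next, \eqref{dots} gives
$\ell(x-y)\sigma=dg(x)(x-y)=0$, and $\sigma$ has a right inverse, so $\ell x=\ell y$.

If $k=0$, then $g_0=1$ and $dc'=tz^{-1}\omega_0$. If $k>0$, then
\[
0=\ell x^{-1}\sigma\kappa_{k-1}=dG_{-1}(x)\kappa_{k-1}
=1+(g_0-\omega_0)d_{-1}\kappa_{k-1}=1-tz(g_0-\omega_0)dc'.
\]
In both cases the last assertion follows.
\end{proof}

Let $R\subseteq Z$ be the image of $\beta$. By \eqref{beta} and \eqref{norm2}, it is the
subalgebra generated by all of the $g_a$ and $\omega_a$. So it contains the
counterclockwise bubbles $d'c_a$.

\begin{lemma}\label{clockwise}
The clockwise bubbles $d_ac'$ $(a\in\Z)$ belong to $R$.
\end{lemma}

\begin{proof}
For $a\geq0$, $G_a$ is a monic polynomial of degree $k+a$. For $a<0$, it has degree
less than $k$ and lowest term $t^{-2}w^a$. Hence the $G_a$ and $1,w,\dots,w^{k-1}$ span
$R[w^{\pm1}]$ over $R$. If $k>0$, the $R$-linear map $p\mapsto dp(x)\kappa_{k-1}$ sends
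each of these elements to $0$ or $1$. If $k=0$, the map $p\mapsto dp(x)\sigma'c$ sends
$G_a$ to $z^{-1}\omega_a$. In either case the map takes all of its values in $R$.
\end{proof}

We come to the main calculation. Put $\theta:=(\ell E)(F\tau^{-1}):FEE\to E$, and for
$0\leq a\leq k$ let
\[
p_a(w):=z\sum_{j>a}g_jw^{j-a},\qquad
\gamma_a(w):=g_a-z^2\sum_{j>a}(j-a)g_jw^{j-a}.
\]

\begin{lemma}\label{key}
The following hold, where $0\leq a<k$:
\begin{gather}
\theta(\sigma E)=E\ell+\sum_{j=0}^{k-1}p_j(x)(d_jE),\qquad\quad
Eg_a=\gamma_a(x),\label{k1}\\
(E\ell)(\sigma'E)=\theta,\qquad\quad (E\ell)(\kappa_aE)=-p_a(x).\label{k2}
\end{gather}
\end{lemma}

\begin{proof}
Induction from $\tau x_2=x_1\tau+zx_2$ gives, for $j\geq0$, the equivalent identities
\[
\tau x_2^j=x_1^j\tau+z\sum_{i=0}^{j-1}x_2^{j-i}x_1^i,\qquad
x_1^j\tau^{-1}=\tau x_2^j-z\sum_{i=0}^{j}x_2^{j-i}x_1^i.
\]
Using the first and then the second, we get
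\[
\tau g(x_2)\tau^{-1}=g(x_1)+\sum_{j=0}^{k-1}p_j(x_2)x_1^j\tau^{-1}
=\sum_{i=0}^k\gamma_i(x_2)x_1^i+\sum_{j=0}^{k-1}p_j(x_2)\tau x_2^j.
\]
Now cap off the right-hand string, writing $[h]:=(Ed)(hF)$ for $h\in\End(EE)$. We have
$[x_2h]=x[h]$ and $[x_1^i]=Ed_i$, while \eqref{fork} gives
\begin{equation}\label{bracket}
[\tau x_2^jh]=(d_jE)(E\sigma)(hF).
\end{equation}
By \eqref{braid}, the relation $\ell\sigma=dg(x)$ and \eqref{bracket}, we have
$\theta(\sigma E)(E\sigma)=[\tau g(x_2)\tau^{-1}]$. Therefore
\[
\theta(\sigma E)(E\sigma)
=\sum_{i=0}^k\gamma_i(x)(Ed_i)+\sum_{j=0}^{k-1}p_j(x)(d_jE)(E\sigma).
\]
Precompose this with $E\sigma'$ and with $E\kappa_a$. Since $\gamma_k=1$, the relations
\eqref{inv} give the two identities \eqref{k1}. Precomposing the first of those with
$\sigma'E$ and with $\kappa_aE$ gives \eqref{k2}.
\end{proof}

For $h\in\End(EE)$, let $\tr(h):=(\ell E)(Fh)(cE)\in\End(E)$. From the definitions,
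\eqref{fork} and Lemma~\ref{curl},
\begin{equation}\label{trace}
\tr(x_1h)=x\tr(h),\qquad \tr(x_2^a)=z^{-1}\omega_a,\qquad \tr(x_2^a\tau)=G_a(x).
\end{equation}
In particular, \eqref{k2} shows that
\begin{equation}\label{twist}
(E\ell)(\sigma'E)(cE)=\tr(\tau-z)=g(x)-\omega_0.
\end{equation}

\begin{lemma}\label{slide}
The subalgebra of $\End(E)$ generated by $x^{\pm1}$ and all $rE$ $(r\in R)$ is equal to
the subalgebra generated by $x^{\pm1}$ and all $Er$ $(r\in R)$.
\end{lemma}

\begin{proof}
List the generators of $R$ as
$g_{k-1},\dots,g_0,\omega_0,\omega_1,\omega_{-1},\omega_2,\dots$. By induction along
the list, it is enough to show for each generator $r$ that $Er-rE$ is a Laurent
polynomial in $x$ whose (left) coefficients are polynomials in earlier generators. For
$g_a$, this is the second identity in \eqref{k1}. For $\omega_a$, precompose the first
identity there with $Ec_a$ and use \eqref{fork} to get
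\[
\tr(\tau^{-1}x_1^a\tau)=z^{-1}E\omega_a+\sum_{j=0}^{k-1}p_j(x)x^{j+a}.
\]
Induction in both directions from $\tau^{-1}x_1=x_2\tau^{-1}-zx_1$ gives
\[
\tau^{-1}x_1^a\tau=x_2^a-zx_1\frac{x_2^a-x_1^a}{x_2-x_1}\,\tau.
\]
The fraction is a Laurent polynomial in which $x_2^j$ occurs only for $0\leq j<a$ or
$a\leq j<0$. By \eqref{G}, the corresponding $G_j$ involve only the coefficients of $g$
and the $\omega_i$ with $|i|<|a|$. Now apply \eqref{trace}.
\end{proof}

\begin{lemma}\label{pivotal}
We have $(Ed')(c'E)=1_E$ and $(d'F)(Fc')=1_F$. The left mates of $x$ and $\tau$, formed
using $c'$ and $d'$, are equal to their right mates. Moreover,
\begin{equation}\label{elim}
\sigma'=(d'EF)(F\tau^{-1}F)(FEc'),\qquad \kappa_a=-t\,p_a(x)c'\quad(0\leq a<k).
\end{equation}
\end{lemma}

\begin{proof}
If $k>0$, the identity $(Ed')(c'E)=1_E$ follows from \eqref{k2}, as $p_{k-1}(w)=zw$. If
$k=0$, it follows from \eqref{twist} and \eqref{norm2}.

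The relations \eqref{hecke} are unchanged when the order of composition is reversed,
and taking right mates reverses both composition and tensor product. So there is a
linear functor $\Sigma:\cD\to\cD$ which preserves composition, reverses tensor
products, interchanges $E$ and $F$, and sends $x,\tau,c,d$ to $y,\tau^*,c,d$. It fixes
each $d_a$, and $\Sigma(\sigma)=(dFE)(E\tau^*E)(EFc)=\sigma$ by \eqref{zigzag}. Thus it
fixes $\rho$, and we can extend it by fixing $\sigma'$ and the $\kappa_a$. It then
fixes $\ell$, $d'$, $g_0$ and $\omega_0$, so it respects \eqref{norm2} and is defined
on $\Heis_k(z,t)$.

Applying $\Sigma$ to the identity already proved gives $(d'F)(Fc'')=1_F$, where
$c'':=\Sigma(c')$. Then $(Ed'F)(c'\otimes c'')$ is equal both to $c''$ and to $c'$,
which proves the second identity.

The assertion about the mates of $x$ is the relation $\ell x=\ell y$. For $\tau$, the
first identity in \eqref{k2} and its image under $\Sigma$ read
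\[
(d'E)(F\tau^{-1})=(Ed')(\sigma'E),\qquad (Fd')((\tau^*)^{-1}E)=(d'F)(F\sigma').
\]
Hence
\[
d'(Fd'E)(FF\tau^{-1})=(d'\otimes d')(F\sigma'E)=d'(Fd'E)((\tau^*)^{-1}EE),
\]
which says that $(\tau^*)^{-1}$ is the left mate of $\tau^{-1}$. Finally, \eqref{elim}
is obtained from \eqref{k2} by bending the bottom right string upward with $c'$.
\end{proof}

We now use the following standard fact \cite{CKS}; see also \cite[\S4]{La}. Suppose
that $F$ is both left and right dual to $E$ in a strict monoidal category. Then a string
diagram built from the four cups and caps and from morphisms whose left and right mates
agree has a value that depends only on its planar isotopy class relative to the
boundary. By Lemma~\ref{pivotal}, this applies to diagrams in
$x^{\pm1},\tau^{\pm1},c,d,c',d'$ with elements of $R$ placed in their regions. By
\eqref{elim}, these diagrams span the morphism spaces of $\Heis_k(z,t)$, and the
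crossings of every orientation are rotations of $\tau^{\pm1}$.

The last lemma of this section takes care of negative central charge.

\begin{lemma}\label{omega}
For $k>0$, there is an isomorphism of $\kk$-linear monoidal categories
$\Omega:\Heis_{-k}(z,t^{-1})\to\Heis_k(z,t)^{\mathrm{op}}$ which takes every diagram to
plus or minus its mirror image in a horizontal line, and which satisfies
$\Omega(g_a)=g_a$ and $\Omega(\omega_a)=\omega_a$.
\end{lemma}

\begin{proof}
Taking right mates in \eqref{hecke} shows that $\cD$ has an involution $\Omega$ which
reverses composition, preserves tensor products, interchanges $E$ and $F$, and sends
$x,\tau,c,d$ to $y,-(\tau^*)^{-1},d,c$. It takes the row $(\sigma,c_0,\dots,c_{k-1})$
to the column $(zcd-\sigma,d_0,\dots,d_{k-1})^T$. This differs from $\rho$ by
invertible row operations, and its inverse is
$(-\sigma',\kappa_0+z\sigma'c,\kappa_1,\dots,\kappa_{k-1})$. So, before the final
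relations of Definition~\ref{def} are imposed, $\Omega$ extends to an isomorphism with
\[
\Omega(\sigma')=-\sigma',\qquad \Omega(\eta_a)=\kappa_a+\delta_{a,0}\,z\sigma'c.
\]
The final relation of $\Heis_{-k}(z,t^{-1})$ is $-\eta_0c_k=t^{-2}$. Its image is
\eqref{norm2}, so $\Omega$ induces the required isomorphism by Lemma~\ref{curl}.

By definition, $\Omega(c')=-d'$. By \eqref{k2} and \eqref{twist},
\[
(E\ell)\big((\kappa_0+z\sigma'c)E\big)=-p_0(x)+z(g(x)-\omega_0)=zt^{-2}.
\]
Hence $\kappa_0+z\sigma'c=zt^{-1}c'$, that is, $\Omega(d')=-c'$. The remaining
assertions follow from these formulas and \eqref{negbub}.
\end{proof}

\section{Straightening}\label{sspan}

The {\em shadow} of a diagram is its underlying system of oriented curves in a disc.
It forgets the dots, the elements of $R$, and which string is on top at each crossing.
A shadow is {\em reduced} if no string is closed, no string crosses itself, and no two
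strings cross twice. Two shadows are {\em equivalent} if they are related by isotopies
and {\em triangle moves}, the shadows of the third Reidemeister move. We include a
proof of the following classical fact.

\begin{lemma}\label{lens}
\begin{enumerate}
\item Reduced shadows inducing the same matching of the boundary points are equivalent.
\item A shadow that is not reduced is equivalent to one containing an empty circle, an
empty monogon or an empty bigon.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Use induction on the number of strings. Choose a string $s$ and a boundary interval
$I$ joining its ends so that $I$ contains as few endpoints as possible. This choice
involves only the matching. No other string has both ends in $I$, so the part of the
shadow between $I$ and $s$ consists of arcs from $I$ to $s$. By induction, we may
replace this part by the wiring diagram of a reduced word for a permutation. We then
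push its crossings over $s$ one at a time. Now $s$ runs parallel to $I$. On its other
side is a reduced shadow with fewer strings, whose matching is determined by the
original one, and induction applies again.

(2) For a disc bounded by a simple closed curve in the shadow, call a crossing at which
this curve turns a {\em corner}. A {\em lens} is such a disc with at most two corners.
A shadow that is not reduced has a lens. Indeed, if a string is closed or crosses
itself, follow it until it first returns to a point already visited. Otherwise, two
strings cross twice, and we take their segments between two such crossings that are
consecutive on one of them.

Let $\Delta$ be a lens that is minimal under inclusion. If no string enters it, we are
done. By minimality, the shadow inside $\Delta$ is reduced, and each of its arcs has
distinct ends and cuts $\Delta$ into two discs with at least three corners each. The
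total number of corners of these two discs is the number of corners of $\Delta$, plus
two for each end of the arc that is not at a corner of $\Delta$. As this total is at
least six, $\Delta$ has two corners, and every arc runs from one side of $\Delta$ to
the other, avoiding the corners. As in (1), push all crossings of these arcs out
through one side. The arcs are then parallel, and can be pushed over a corner one at a
time. This leaves an empty bigon.
\end{proof}

Fix objects $X$ and $Y$, that is, words in $E$ and $F$. An {\em $(X,Y)$-matching} pairs
each boundary point at which a string must begin with one at which a string must
terminate. A {\em reduced lift} of it is an undecorated diagram $X\to Y$ whose shadow
is reduced and induces this matching. Let $B(X,Y)$ consist of one arbitrarily chosen
reduced lift of each matching. Let $B_\circ(X,Y)$ be the family obtained from these by
putting an integer power of the dot at the terminus of each string, in all possible
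ways. We view $\Hom(X,Y)$ as a right $\Sym\otimes\Sym$-module, with $f$ acting by
$\phi\mapsto\phi\otimes\beta(f)$. These definitions make sense for all $k\in\Z$.

\begin{lemma}\label{span}
For $k\geq0$, the family $B_\circ(X,Y)$ spans $\Hom(X,Y)$ over $\Sym\otimes\Sym$.
\end{lemma}

\begin{proof}
Let $\cF_m$ be the span of the diagrams with at most $m$ crossings, decorated in any
way by dots and elements of $R$. For a shadow $S$ with $m$ crossings, let $V(S)$ be the
sum of $\cF_{m-1}$ and the span of the decorated diagrams with shadow $S$.

Modulo $\cF_{m-1}$, we may switch crossings and slide dots through crossings, by
\eqref{hecke}. By Lemma~\ref{slide}, we may move elements of $R$ across a string in
either direction, at the cost of new dots and other elements of $R$. So we may clear a
monogon, bigon or triangle of decorations, and choose its crossings as we please.

{\em Triangle moves preserve $V(S)$.} If the triangle is not cyclically oriented, the
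move is a rotation of the braid relation. For the cyclic move, compose \eqref{braid}
with $\sigma'E$ above and $E\sigma'$ below. By \eqref{inv} and \eqref{bracket}, this
gives
\[
(\sigma'E)(F\tau)(\sigma E)=(E\sigma)(\tau F)(E\sigma')
-\sum_{a=0}^{k-1}(\kappa_aE)\,[\tau x_2^a\tau]\,(E\sigma').
\]
The sum can be written with at most two crossings, because $\kappa_a$ needs none by
\eqref{elim}, and $\tau x_2^a\tau$ needs at most one by \eqref{hecke}.

{\em If $S$ has an empty monogon or bigon, then $V(S)=\cF_{m-1}$.} Up to rotation, the
monogons are $d'\sigma=t\,dg(x)$ and $d\sigma'=\delta_{k,0}t^{-1}d'$. The bigons are
$\tau\tau^{-1}$, $\sigma\sigma'$ and $\sigma'\sigma$. By \eqref{inv} and \eqref{elim},
all of these can be written without crossings.

{\em If $S'$ is obtained by erasing an empty circle from $S$, then
$V(S)\subseteq V(S')$.} Indeed, once the elements of $R$ have been moved out, the circle
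is a dotted bubble, and this belongs to $R$ by Lemma~\ref{clockwise} and the remark
before it.

We now show that $V(S)$ lies in the span of $B_\circ(X,Y)$, by induction on $m$ and then
on the number of closed strings. If $S$ is not reduced, use Lemma~\ref{lens}(2) and the
three statements above. If $S$ is reduced, Lemma~\ref{lens}(1) lets us assume that it
is the shadow of some $D\in B(X,Y)$. Working modulo $\cF_{m-1}$, move all elements of
$R$ to the right-hand edge, move all dots to the termini, and switch crossings to agree
with $D$.
\end{proof}

\section{Action on paths}\label{spaths}

In this section, $\kk=\CC$ and $z=q-q^{-1}$, where $q\in\CC^\times$ is not a root of
unity. A {\em state} is a function $\lambda:\CC^\times\to\{0,1\}$ such that
\[
\OO_\lambda(w):=\prod_{u\in\CC^\times}(w-u)^{\lambda(qu)-\lambda(q^{-1}u)}
\]
is a finite product, has degree $k$, and satisfies $\OO_\lambda(0)=t^{-2}$. Here the
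degree is the number of zeros minus the number of poles. All zeros and poles are
simple. We think of $\lambda$ as a configuration of particles on the sites
$\CC^\times$.

For $a\in\CC^\times$, let $\alpha_a$ be the function with value $1$ at $qa$, value $-1$
at $q^{-1}a$, and value $0$ elsewhere. Adding $\alpha_a$ moves a particle from
$q^{-1}a$ to $qa$. The $\alpha_a$ are linearly independent, and $\alpha_a,\alpha_b$
have disjoint supports unless $b\in\{a,q^{\pm2}a\}$. Adding $\alpha_a$ to $\lambda$
multiplies $\OO_\lambda$ by
\[
\frac{(w-a)^2}{(w-q^2a)(w-q^{-2}a)},
\]
which has degree $0$ and value $1$ at $w=0$. Consequently, for a state $\lambda$, the
function $\lambda+\alpha_a$ is a state exactly when $a$ is a pole of $\OO_\lambda$, and
$\lambda-\alpha_a$ is a state exactly when $a$ is a zero of $\OO_\lambda$.

A {\em path} of type $X=X_r\cdots X_1$ is a sequence of states
$(\lambda_0,\dots,\lambda_r)$ with $\lambda_i=\lambda_{i-1}+\alpha_{a_i}$ if $X_i=E$,
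and $\lambda_i=\lambda_{i-1}-\alpha_{a_i}$ if $X_i=F$. We call $a_i$ the {\em label} of
the $i$th step. In pictures, the states occupy the regions from right to left. Let
$\cP$ be the category whose objects are the words in $E$ and $F$, and whose morphisms
$X\to Y$ are the linear maps from the span of the paths of type $X$ to the span of the
paths of type $Y$ that preserve the first and last states. Concatenation of paths makes
$\cP$ a strict monoidal category. Its endomorphisms of $\one$ are the functions on the
set of states.

Let $x$ multiply a path of type $E$ by its label, and define
\[
c:(\lambda)\mapsto\sum_{a\text{ a pole of }\OO_\lambda}
(\lambda,\lambda+\alpha_a,\lambda),\qquad
d:(\lambda,\nu,\mu)\mapsto\delta_{\lambda,\mu}\,(\lambda).
\]
For a fixed first state, let $v_{a,b}$ be the path of type $EE$ with successive labels
$a,b$, or zero if there is no such path. If the path exists then $a\neq b$, and we set
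\begin{equation}\label{semi}
\tau v_{a,b}:=\frac{zb}{b-a}\,v_{a,b}+\frac{qa-q^{-1}b}{a-b}\,v_{b,a}.
\end{equation}

\begin{theorem}\label{action}
These formulas define a strict $\CC$-linear monoidal functor
$\Psi:\Heis_k(z,t)\to\cP$. The value of $\Psi(\beta(e_n\otimes1))$ at $\lambda$ is the
coefficient of $w^{k-n}$ in the expansion of $\OO_\lambda(w)$ at $\infty$. The value of
$\Psi(\beta(1\otimes e_n))$ at $\lambda$ is the coefficient of $w^n$ in the expansion of
$t^2\OO_\lambda(w)$ at $0$.
\end{theorem}

\begin{proof}
The relations \eqref{zigzag} are immediate. We check the others in three steps.

{\em The Hecke relations.} In the polynomial representation of the affine Hecke algebra
\cite{Lu}, the operators
\[
\tau_i=\frac{zx_{i+1}}{x_{i+1}-x_i}+\frac{qx_i-q^{-1}x_{i+1}}{x_i-x_{i+1}}\,s_i
\]
on $\CC[x_1^{\pm1},\dots,x_n^{\pm1}]$ satisfy $\tau_ix_i\tau_i=x_{i+1}$,
$\tau_i^2=z\tau_i+1$ and the braid relations. Here $s_i$ interchanges $x_i$ and
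$x_{i+1}$. The transposed operators satisfy the same relations. Given a set
$L\subset\CC^\times$ of size $n$, they act on the span $W$ of the evaluations at the
$n!$ orderings of $L$, and they do so by the formula \eqref{semi}.

Now take a path of type $E^n$, $n\leq3$, with first state $\lambda$. Its labels are
distinct, since between two steps labelled $a$ there must be steps labelled $q^2a$ and
$q^{-2}a$. Let $L$ be the set of labels. To an ordering of $L$, attach the set $J$ of
those $a\in L$ such that $q^2a$ belongs to $L$ and comes after $a$. Two steps touch a
common site only if their labels have the form $a$ and $q^2a$, and then $\lambda(qa)$
dictates which must come first. So the orderings that define paths from $\lambda$ are
precisely those with $J$ equal to one particular set $J_0$. The last coefficient in
\eqref{semi} vanishes when $b=q^2a$, so the action on $W$ never removes an element from
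$J$. Hence the span of these paths is a subquotient of $W$: it is the span of the
orderings with $J\supseteq J_0$ modulo the span of those with $J\supsetneq J_0$. This
proves \eqref{hecke}.

{\em Invertibility of $\rho$.} By definition, the entry of $\sigma$ from
$(\lambda,\nu,\mu)$ to $(\lambda,\xi,\mu)$ is the entry of $\tau$ from $(\nu,\mu,\xi)$
to $(\nu,\lambda,\xi)$. We consider each pair $(\lambda,\mu)$ separately.

If $\mu\neq\lambda$, there are no paths to consider unless
$\mu-\lambda=\alpha_a-\alpha_b$ for a necessarily unique pair $a\neq b$. As
$\mu-\lambda$ takes values in $\{0,\pm1\}$, we have $b\neq q^{\pm2}a$. So $\alpha_a$
and $\alpha_b$ have disjoint supports, there is exactly one path of each of the types
$EF$ and $FE$, and $\rho$ is the non-zero scalar $(qa-q^{-1}b)/(a-b)$.

If $\mu=\lambda$, the paths of type $EF$ are indexed by the zeros $b$ of $\OO_\lambda$,
and those of type $FE$ by its poles $a$. The entries of $\sigma$ and $d_j$ are
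\begin{equation}\label{cauchy}
\sigma_{a,b}=\frac{za}{a-b},\qquad (d_j)_b=b^j.
\end{equation}
This block of $\rho$ is square, because $\OO_\lambda$ has degree $k$. If $(m_b)$ is in
its kernel, then $\varphi(w):=\sum_b m_b/(w-b)$ vanishes at every pole of
$\OO_\lambda$, and vanishes to order at least $k+1$ at $\infty$. So
$\varphi\,\OO_\lambda$ is a polynomial vanishing at $\infty$. Hence $\varphi=0$, and
$\rho$ is invertible.

{\em The bubbles.} As $\rho$ is invertible, $\ell$ and the monic polynomial $g$ of
degree $k$ are determined by the equation $\ell\sigma=dg(x)$. Write
\[
\OO_\lambda(w)=P(w)+\sum_a\frac{r_a}{w-a}
\]
with $P$ a polynomial, necessarily monic of degree $k$. At a zero $b$ of $\OO_\lambda$,
this gives $P(b)=\sum_a r_a/(a-b)$. Comparing with \eqref{cauchy}, we see that $g=P$
at $\lambda$, and that $\ell$ has entries $r_a/(za)$. Thus
$\omega_j=\sum_ar_aa^{j-1}$, and the expansions of $\OO_\lambda$ at $\infty$ and $0$
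are
\[
g(w)+\sum_{j>0}\omega_jw^{-j}\qquad\text{and}\qquad g(w)-\sum_{j\leq0}\omega_jw^{-j}.
\]
In particular, $g_0-\omega_0=\OO_\lambda(0)=t^{-2}$, which is the last defining
relation by Lemma~\ref{curl}. The assertions about $\beta$ follow from \eqref{beta}.
\end{proof}

For $f\in\Sym\otimes\Sym$, write $f(\lambda)$ for the value of $\Psi(\beta(f))$ at
$\lambda$. The next lemma says that there are enough states.

\begin{lemma}\label{dense}
Let $0\neq f\in(\Sym\otimes\Sym)[w_1^{\pm1},\dots,w_n^{\pm1}]$ and
$\epsilon_1,\dots,\epsilon_n\in\{\pm1\}$. There are a state $\lambda$ and numbers
$u_1,\dots,u_n\in\CC^\times$ in distinct cosets of $q^{2\Z}$ such that each
$\lambda+\epsilon_i\alpha_{u_i}$ is a state and $f(\lambda;u_1,\dots,u_n)\neq0$.
\end{lemma}

\begin{proof}
Choose $N$ so that $f$ involves $e_j\otimes1$ and $1\otimes e_j$ only for $j\leq N$,
and view $f$ as a non-zero function on $\CC^{2N}\times(\CC^\times)^n$. Let
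$m:=n+2N+2$. Let $T$ be the set of points
$(a_1,\dots,a_m,b_1,\dots,b_{m+k})\in(\CC^\times)^{2m+k}$ such that
\[
\OO(w):=\prod_{j}(w-b_j)\Big/\prod_i(w-a_i)
\]
satisfies $\OO(0)=t^{-2}$. Solving for the last coordinate identifies $T$ with a torus.
Put $u_i:=a_i$ if $\epsilon_i=1$, and $u_i:=b_i$ if $\epsilon_i=-1$. Let
$\pi:T\to\CC^{2N}\times(\CC^\times)^n$ be the regular map recording the coefficients of
$w^{k-1},\dots,w^{k-N}$ in $\OO$ at $\infty$, the coefficients of $w,\dots,w^N$ in
$t^2\OO$ at $0$, and the $u_i$.

The map $\pi$ is onto. To see this, fix all $a_i$ and $b_1,\dots,b_n$ arbitrarily. The
remaining factor of $\OO$ is an arbitrary monic polynomial of degree $m+k-n>2N$ with a
prescribed non-zero constant term. Its $N$ coefficients below the leading one can be
chosen successively to give any values at $\infty$. Independently, its $N$ coefficients
above the constant one can be chosen to give any values at $0$.

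So $f\circ\pi$ is a non-zero regular function on $T$. A complex torus is not a countable
union of proper subvarieties. Hence $f\circ\pi$ is non-zero at some point whose $2m+k$
coordinates lie in distinct cosets of $q^{2\Z}$. For this point, let $\lambda$ be the
indicator function of the set of all $q^{-s}a_i$ and $q^sb_j$ with $s=1,3,5,\dots$.
Then $\OO_\lambda=\OO$, and Theorem~\ref{action} finishes the proof.
\end{proof}

\section{Basis theorem}\label{sbasis}

\begin{theorem}[{\cite[Theorem 10.1]{BSW1}}]\label{main}
Let $\kk$ be any commutative ring, $z,t\in\kk^\times$ and $k\in\Z$. For all objects
$X,Y$ of $\Heis_k(z,t)$ and every choice of reduced lifts, $B_\circ(X,Y)$ is a basis of
$\Hom_{\Heis_k(z,t)}(X,Y)$ as a right $\Sym\otimes\Sym$-module.
\end{theorem}

\begin{proof}
Up to signs, the isomorphism of Lemma~\ref{omega} takes reduced lifts to reduced lifts,
and it keeps dots at termini. It intertwines the two homomorphisms $\beta$ up to the
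automorphism $h_n\mapsto(-1)^ne_n$ of each factor $\Sym$. So we may assume that
$k\geq0$. By Lemma~\ref{span}, only linear independence remains.

Since $\Heis_k(z,t)$ is defined by a presentation, its formation commutes with
extension of scalars. It is therefore enough to prove the theorem over
$\Z[z^{\pm1},t^{\pm1}]$. This ring embeds in $\CC$, so it suffices to prove linear
independence in the setting of section~\ref{spaths}.

Number the termini on the boundary by $1,\dots,n$. A linear relation can be written as
\begin{equation}\label{relation}
\sum_{D\in B(X,Y)}D\cdot f_D=0,\qquad
f_D\in(\Sym\otimes\Sym)[w_1^{\pm1},\dots,w_n^{\pm1}],
\end{equation}
where $w_i$ stands for a dot at the $i$th terminus. Suppose that it is non-trivial, and
choose $D$ with as many crossings as possible subject to $f_D\neq0$. The $i$th string
of $D$ cuts the picture into two parts. Put $\epsilon_i:=1$ if the right-hand edge of
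the picture is on one's right when travelling along this string, and $\epsilon_i:=-1$
otherwise. Apply Lemma~\ref{dense} to $f_D$ to obtain $\lambda$ and $u_1,\dots,u_n$.

A {\em coloring} of a diagram assigns states to its regions so that, along each
oriented edge, the state on the left minus the state on the right is some $\alpha_a$.
We call $a$ the label of the edge. Color $D$ by giving each region the function
$\lambda+\sum_i\epsilon_i\alpha_{u_i}$, where the sum is over the strings separating
the region from the right-hand edge. These functions are states, because the
$\alpha_{u_i}$ have disjoint supports. The $i$th string has label $u_i$ throughout.
Reading along the bottom and the top gives paths $v$ of type $X$ and $v'$ of type $Y$.
We will compute the matrix entry from $v$ to $v'$ of the image of \eqref{relation}
under $\Psi$.

Take $D'\in B(X,Y)$ with $f_{D'}\neq0$, and draw it using cups, caps and upward
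crossings. The entry of $\Psi(D')$ is a sum over the colorings of $D'$ that extend $v$
and $v'$, each contributing a product of entries of cups, caps and crossings. Suppose
that we have such a coloring. Since the $\alpha_a$ are linearly independent, the two
incoming labels at any crossing agree with the two outgoing labels up to order. So the
labels are constant either along the two strings through the crossing, or along the two
arcs of its oriented smoothing. Smooth every crossing at which the first alternative
fails.

In the resulting diagram, labels are constant along strings. As the $u_i$ are distinct,
it induces the same matching as $D$. It therefore has at least as many crossings as
$D$: strings with interlaced ends must cross, and in $D$ only these pairs cross, once
each. But $D'$ has no more crossings than $D$. Hence nothing was smoothed, $D'=D$, and
the coloring is the one constructed above.

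The contribution $C$ of this coloring is non-zero. Indeed, each crossing contributes an
off-diagonal entry $(qu_i-q^{-1}u_j)/(u_i-u_j)\neq0$ of $\tau^{\pm1}$, and the entries
of the cups and caps are invertible by \eqref{zigzag} and Lemma~\ref{pivotal}. Dots act
on paths by their labels, and bubbles on the right-hand edge act by their values at
$\lambda$. So the matrix entry of \eqref{relation} is
\[
C\cdot f_D(\lambda;u_1,\dots,u_n)\neq0,
\]
a contradiction.
\end{proof}

Taking $X=Y=\one$ gives the following.

\begin{corollary}
The homomorphism $\beta:\Sym\otimes\Sym\to\End_{\Heis_k(z,t)}(\one)$ is an isomorphism.
\end{corollary}

\end{document}
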